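\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LtR}{L^2(\R)}
\newcommand{\eps}{\varepsilon}
\newcommand{\gnm}{g_{na,mb}}

\begin{document}

\title{An elementary proof that hyperbolic secants yield Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Janssen and Strohmer
that a hyperbolic secant of any width generates a Gabor frame for all lattice
parameters $a,b>0$ with $ab<1$. By partial fractions, an explicit finite
product is a linear combination of translates of the window. When $ab<1$, the
samples of this product at the multiples of $1/b$ are close to a unit impulse,
and the lower frame bound follows from the triangle inequality. As by-products
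we obtain compactly supported approximate dual windows in closed form, and the
known extension of the theorem to irregular time shifts.
\end{abstract}

\noindent
{\em AMS Subject Classification:} 42C15, 41A20, 94A12.

\noindent
{\em Key words:} Gabor frame, hyperbolic secant, partial fractions,
approximate dual window.

\section{Introduction and results}
\label{s:1}

For $g\in\LtR$ and $x,y\in\R$ write $g_{x,y}(t)=e^{2\pi iyt}g(t-x)$. Given
$a,b>0$, the family $(g,a,b)=(\gnm)_{n,m\in\Z}$ is called a Gabor frame if
\begin{equation}
A\|f\|^2\le\sum_{n,m}|\langle f,\gnm\rangle|^2\le B\|f\|^2,
\qquad f\in\LtR,
\label{frame}
\end{equation}
for some constants $A>0$, $B<\infty$. Norm and inner product are those of
$\LtR$ throughout. For a smooth, rapidly decaying window $g$, the density
theorem and the Balian--Low theorem rule out~\eqref{frame} when $ab\ge1$;
see~\cite{Gro01} for these facts and for general background.

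Our subject is the main result of Janssen and Strohmer~\cite{JS02}:
{\em for every $\gamma>0$ and all $a,b>0$ with $ab<1$, the window
\begin{equation}
g_\gamma(t)=\Big(\frac{\pi\gamma}{2}\Big)^{1/2}\frac{1}{\cosh\pi\gamma t},
\qquad t\in\R,
\label{window}
\end{equation}
generates a Gabor frame $(g_\gamma,a,b)$.}

The proof in~\cite{JS02} derives a theta function identity between the Zak
transforms of $g_\gamma$ and of a Gaussian. It then appeals to the frame
theorem for the Gaussian, due to Lyubarskii~\cite{Lyu92} and Seip and
Wallst\'en~\cite{SW92}; see~\cite{Jan94} for a short proof of the latter on
lattices. The result has since been recovered as a case of more general
theorems. Gr\"ochenig, Romero and St\"ockler~\cite{GRS20} count zeros of
meromorphic functions and apply the sampling theory of shift-invariant spaces.
Baranov and Belov~\cite{BB23} identify the relevant shift-invariant space with
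a small Fock space, and from there return to the Gaussian. Ulanovskii and
Zlotnikov~\cite{UZ24} treat ratios of exponential polynomials. Most recently,
de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor~\cite{DGLST26} have
covered all continuous, integrable, totally positive windows, by means of
infinite totally positive matrices, Fredholm theory and limit operators.

The proof given here uses only Parseval's theorem for Fourier series, the
Cauchy--Schwarz and triangle inequalities, and the partial fraction expansion
of a rational function. It needs no complex analysis, no theta functions and no
earlier theorem on frames or sampling. Put $h=1/b$, so that $ab<1$ reads $a<h$.
For an integer $N\ge1$ and $|t|\le a/2$ we consider the finite product
\begin{equation}
F_t(y)=\prod_{k=1}^{N}\Big(1-\frac{\sinh^2y}{\sinh^2kh}\Big)
\prod_{k=-N}^{N}\frac{\cosh(t-ka)}{\cosh(t+y-ka)},\qquad y\in\R.
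\label{F}
\end{equation}
It has two properties. First, it is a combination of hyperbolic secants with
spacing $a$,
\begin{equation}
F_t(y)=\sum_{k=-N}^{N}\frac{w_k(t)}{\cosh(t+y-ka)},
\label{pf}
\end{equation}
with coefficients $w_k$ that are continuous on $[-a/2,a/2]$. Second, its
samples with spacing $h$ nearly form a unit impulse:
\begin{equation}
F_t(0)=1,\qquad |F_t(lh)|\le\eps_N\,e^{-|l|h},\quad l\in\Z\setminus\{0\},
\label{imp}
\end{equation}
where $\eps_N$ does not depend on $t$, and $\eps_N\to0$ as $N\to\infty$ if
$a<h$.

Several ingredients are borrowed. Periodizing and then dominating the
off-diagonal terms is the classical way to estimate frame bounds, see
Daubechies~\cite{Dau90}. We apply it to $g_\gamma$ paired with a second window,
as in the approximate duality of Christensen and Laugesen~\cite{CL10}.
Producing a unit impulse from finitely many translates of the window is the
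strategy of Gr\"ochenig and St\"ockler~\cite{GS13} for totally positive
functions of finite type, a class that does not contain $g_\gamma$. The
exponential substitution behind~\eqref{pf} is used in~\cite{BB23}, along with
infinite products of Lagrange type. The simplification here comes from asking
only for an approximate impulse. One fixed finite product then suffices, and
nothing has to be known about its coefficients except continuity.

Section~\ref{s:2} deduces the main result from~\eqref{pf} and~\eqref{imp}, and
Section~\ref{s:3} verifies these two formulas. That is the whole proof.
Section~\ref{s:4} records two by-products.

\section{Proof of the main result}
\label{s:2}

The unitary dilation $(D_cf)(t)=c^{1/2}f(ct)$ maps the system $(g,ca,b/c)$ onto
$(D_cg,a,b)$, and so preserves the product of the lattice parameters. Since
$g_\gamma=2^{-1/2}D_{\pi\gamma}(1/\cosh)$, it is enough to
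prove~\eqref{frame} for
\[
g(t)=\frac1{\cosh t},\qquad 0<a<h=1/b .
\]

Let $f\in\LtR$, and introduce the $h$-periodic functions
\begin{equation}
G_n(t)=\sum_{l\in\Z}f(t+lh)\,g(t+lh-na),\qquad n\in\Z.
\label{G}
\end{equation}
The series converges absolutely for a.e.\ $t$, because $f\,g(\cdot-na)$ is
integrable. We have
$\langle f,\gnm\rangle=\int_0^hG_n(t)e^{-2\pi imt/h}\,dt$, so Parseval's theorem
gives
\begin{equation}
\sum_{n,m}|\langle f,\gnm\rangle|^2=h\sum_n\int_0^h|G_n(t)|^2\,dt.
\label{pars}
\end{equation}
For $s>0$ put $K_s=\sup_t\sum_lg(t+ls)<\infty$. By the Cauchy--Schwarz
inequality,
\[
|G_n(t)|^2\le K_h\sum_l|f(t+lh)|^2g(t+lh-na).
\]
Inserting this in~\eqref{pars} yields the upper bound in~\eqref{frame} with
$B=hK_hK_a$.

For the lower bound, fix $N$ so large that
$\eps_N\sum_{l\ne0}e^{-|l|h}\le\frac12$. The intervals
$I_n=[na-a/2,na+a/2)$ partition $\R$. We define a function $Rf$ by
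\begin{equation}
(Rf)(t)=\sum_{k=-N}^{N}w_k(t-na)\,G_{n+k}(t),\qquad t\in I_n.
\label{R}
\end{equation}
By~\eqref{G} and~\eqref{pf},
\[
(Rf)(t)=\sum_{l\in\Z}F_{t-na}(lh)\,f(t+lh),\qquad\text{a.e.\ }t\in I_n.
\]
Hence~\eqref{imp} shows that
$|(Rf)(t)-f(t)|\le\eps_N\sum_{l\ne0}e^{-|l|h}|f(t+lh)|$ for a.e.\ $t\in\R$, and
the triangle inequality gives
\begin{equation}
\|Rf-f\|\le\eps_N\sum_{l\ne0}e^{-|l|h}\,\|f\|\le\tfrac12\|f\|.
\label{err}
\end{equation}
In particular $\|Rf\|\ge\frac12\|f\|$.

Now let $W=\max_{|t|\le a/2}\sum_k|w_k(t)|^2$, which is finite by continuity.
We apply the Cauchy--Schwarz inequality to~\eqref{R}. Since each $I_n$ is
shorter than the period $h$ of $G_{n+k}$, we get
\begin{align}
\tfrac14\|f\|^2\le\|Rf\|^2
&\le W\sum_{k=-N}^{N}\sum_n\int_{I_n}|G_{n+k}(t)|^2\,dt\notag\\
&\le(2N+1)\,W\sum_n\int_0^h|G_n(t)|^2\,dt.
\label{low}
\end{align}
In view of~\eqref{pars}, this is the lower bound in~\eqref{frame} with
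\begin{equation}
A=\frac{h}{4(2N+1)W}.
\label{A}
\end{equation}

\section{Expressing $F_t$ in terms of hyperbolic secants}
\label{s:3}

It remains to check the two properties of the product~\eqref{F}.

\begin{theorem}
\label{th1}
Let $0<a<h$ and $N\ge1$. There are continuous functions $w_{-N},\dots,w_N$ on
$[-a/2,a/2]$ such that~\eqref{pf} holds for $|t|\le a/2$ and $y\in\R$.
Moreover,~\eqref{imp} holds for $|t|\le a/2$ with
\begin{equation}
\eps_N=2e^{a}\prod_{k=1}^{N}\Big(\frac{e^{(k+1)a}}{\sinh kh}\Big)^2,
\label{eps}
\end{equation}
and $\eps_N\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
With $z=e^{2y}$ and $z_k=e^{2(ka-t)}$ we have
\[
\sinh^2y=\frac{(z-1)^2}{4z},\qquad
\frac1{\cosh(t+y-ka)}=\frac{2\sqrt{z_k}\,e^{y}}{z+z_k}.
\]
Since $z^{-N}e^{(2N+1)y}=e^y$, it follows that
\[
F_t(y)=\frac{e^y\,P_t(z)}{\prod_{k=-N}^{N}(z+z_k)},
\]
where $P_t$ is a polynomial of degree $2N$ whose coefficients are continuous in
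$t$. The denominator has degree $2N+1$ and distinct roots. Expanding in partial
fractions therefore gives~\eqref{pf}, with the continuous coefficients
\begin{equation}
w_k(t)=\frac{P_t(-z_k)}{2\sqrt{z_k}\,\prod_{j\ne k}(z_j-z_k)}.
\label{w}
\end{equation}

We read off from~\eqref{F} that $F_t(0)=1$ and that $F_t(lh)=0$ for
$1\le|l|\le N$. So let $|y|>Nh$, and let $\sigma=\pm1$ be the sign of $y$. The
factors of the first product in~\eqref{F} satisfy
\begin{equation}
\Big|1-\frac{\sinh^2y}{\sinh^2kh}\Big|\le\frac{\sinh^2y}{\sinh^2kh}
\le\frac{e^{2|y|}}{4\sinh^2kh}.
\label{num}
\end{equation}
For the second product we use $\frac12e^{\sigma s}\le\cosh s\le e^{|s|}$ and
$|t|\le a/2$, which give
\begin{equation}
\frac{\cosh(t-ka)}{\cosh(t+y-ka)}\le2e^{a-|y|}\,e^{(|k|+\sigma k)a}.
\label{den}
\end{equation}
When we multiply these bounds, the terms $\sigma k$ cancel in pairs, and
\[
|F_t(y)|\le\big(2e^{a-|y|}\big)^{2N+1}
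\prod_{k=1}^{N}\frac{e^{2|y|}\,e^{2ka}}{4\sinh^2kh}=\eps_N\,e^{-|y|}.
\]
This proves~\eqref{imp}. Finally, because $a<h$, the $k$-th factor
in~\eqref{eps} tends to $0$ as $k\to\infty$. Hence $\eps_N\to0$.
\end{proof}

\noindent{\bf Remark:}
The bound~\eqref{A} is explicit, by~\eqref{eps} and~\eqref{w}, but we have not
tried to make it sharp; for frame bounds near $ab=1$ see~\cite{BGL10}. The Zak
transform identity of~\cite{JS02}, which has further consequences at $ab=1$, is
bypassed here and not reproved.

\section{Approximate dual windows and irregular time shifts}
\label{s:4}

We keep $g=1/\cosh$ and $h=1/b$. The operator $R$ in~\eqref{R} is itself a Gabor
expansion. Indeed, define a bounded window $u$, vanishing outside
$[-(N+\frac12)a,(N+\frac12)a)$, by
\[
u(t-ka)=b\,w_k(t),\qquad t\in I_0,\quad|k|\le N.
\]
Then~\eqref{R} says that $(Rf)(t)=\sum_nhG_n(t)u(t-na)$. The Fourier series of
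$hG_n$ is $\sum_m\langle f,\gnm\rangle e^{2\pi imbt}$. The first inequality
in~\eqref{err} holds for every $N$, and it now becomes
\begin{equation}
\Big\|f-\sum_n\sum_m\langle f,\gnm\rangle\,u_{na,mb}\Big\|
\le\frac{2\eps_N}{e^h-1}\,\|f\|,\qquad f\in\LtR.
\label{dual}
\end{equation}
Thus, for large $N$, the window $u$ is a compactly supported approximate dual
of $g$ in the sense of~\cite{CL10}. By~\eqref{eps}, the relative error is at
most $\exp(-(h-a)N^2+O(N))$.

The argument also makes little use of the fact that the time shifts are
equidistant. Let $\Lambda=(\lambda_n)_{n\in\Z}$ satisfy
$\lambda_{n+1}-\lambda_n\ge\delta>0$ and
\[
D^-(\Lambda):=\liminf_{r\to\infty}\,\inf_{x\in\R}
\frac{\#(\Lambda\cap[x,x+r])}{r}>b.
\]
Then $(g_{\lambda_n,mb})_{n,m\in\Z}$ is a frame for $\LtR$. This was first
stated for the hyperbolic secant in the work of Gr\"ochenig, Romero and
St\"ockler, see~\cite{GRS20} and also~\cite{BB23}. We recover it as follows.

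Choose $a<h$ with $1/a<D^-(\Lambda)$. There is a $C>0$ such that every closed
interval of length $r\ge C$ contains at least $1+r/a$ points of $\Lambda$.
Therefore $\lambda_{n+k}-\lambda_n\le ka+C$ for all $n\in\Z$ and $k\ge0$. For
$t\in I_n:=[\lambda_n,\lambda_{n+1})$ put $x_k=\lambda_{n+k}-t$. Then
\begin{equation}
x_{k+1}-x_k\ge\delta,\qquad|x_k|\le(|k|+1)a+C,\qquad x_0\le0\le x_1.
\label{x}
\end{equation}
Replace $ka-t$ by $x_k$ in~\eqref{F} and~\eqref{pf}. The partial fraction
expansion is unchanged, now with $z_k=e^{2x_k}$. Its coefficients are
continuous functions of $(x_{-N},\dots,x_N)$ on the compact set described
by~\eqref{x}, so they are bounded uniformly in $t$. In place of~\eqref{den} we
use
\[
\frac{\cosh x_k}{\cosh(y-x_k)}\le(1+e^{2\sigma x_k})\,e^{-|y|}.
\]
For each $k\ge1$, one of $\sigma x_k$, $\sigma x_{-k}$ is at most $0$ and the
other is at most $(k+1)a+C$. Together with~\eqref{num} this gives~\eqref{imp}
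with
\[
\eps_N=2e^{2(a+C)}\prod_{k=1}^{N}
\Big(\frac{e^{(k+1)a+C}}{\sinh kh}\Big)^2,
\]
which again tends to $0$. Section~\ref{s:2} now applies, with $\lambda_n$ for
$na$ in~\eqref{G} and with the new coefficients in~\eqref{R}. The constant $K_a$
is replaced by $\sup_t\sum_ng(t-\lambda_n)$, which is finite because $\Lambda$
is separated. The last line of~\eqref{low} acquires the factor
$\lceil(a+C)/h\rceil$, since that many periods cover any $I_n$. This gives both
frame bounds.

\begin{thebibliography}{99}

\bibitem{BB23}
A.~Baranov and Yu.~Belov.
\newblock Irregular sampling for hyperbolic secant type functions.
\newblock arXiv:2312.10174, 2023.

\bibitem{BGL10}
A.~Borichev, K.~Gr\"ochenig, and Yu.~Lyubarskii.
\newblock Frame constants of Gabor frames near the critical density.
\newblock {\em J. Math. Pures Appl.}, 94:170--182, 2010.

\bibitem{CL10}
O.~Christensen and R.~S. Laugesen.
\newblock Approximately dual frames in Hilbert spaces and applications to Gabor
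frames.
\newblock {\em Sampl. Theory Signal Image Process.}, 9:77--89, 2010.

\bibitem{Dau90}
I.~Daubechies.
\newblock The wavelet transform, time-frequency localization and signal
analysis.
\newblock {\em IEEE Trans. Inform. Theory}, 36:961--1005, 1990.

\bibitem{DGLST26}
J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska, and M.~A. Taylor.
\newblock Gabor frames of totally positive functions: a complete
characterization.
\newblock arXiv:2608.04992, 2026.

\bibitem{Gro01}
K.~Gr\"ochenig.
\newblock {\em Foundations of Time-Frequency Analysis}.
\newblock Birkh\"auser, Boston, 2001.

\bibitem{GRS20}
K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler.
\newblock Sharp results on sampling with derivatives in shift-invariant spaces
and multi-window Gabor frames.
\newblock {\em Constr. Approx.}, 51:1--25, 2020. arXiv:1712.07899.

\bibitem{GS13}
K.~Gr\"ochenig and J.~St\"ockler.
\newblock Gabor frames and totally positive functions.
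\newblock {\em Duke Math. J.}, 162:1003--1031, 2013.

\bibitem{Jan94}
A.~J.~E.~M. Janssen.
\newblock Signal analytic proofs of two basic results on lattice expansions.
\newblock {\em Appl. Comput. Harmon. Anal.}, 1:350--354, 1994.

\bibitem{JS02}
A.~J.~E.~M. Janssen and T.~Strohmer.
\newblock Hyperbolic secants yield Gabor frames.
\newblock {\em Appl. Comput. Harmon. Anal.}, 12:259--267, 2002.
arXiv:math/0301134.

\bibitem{Lyu92}
Yu.~I. Lyubarskii.
\newblock Frames in the Bargmann space of entire functions.
\newblock In {\em Entire and Subharmonic Functions}, Adv. Soviet Math.~11, pages
167--180. Amer. Math. Soc., Providence, RI, 1992.

\bibitem{SW92}
K.~Seip and R.~Wallst\'en.
\newblock Density theorems for sampling and interpolation in the Bargmann--Fock
space II.
\newblock {\em J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{UZ24}
A.~Ulanovskii and I.~Zlotnikov.
\newblock Sampling in quasi shift-invariant spaces and Gabor frames generated by
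ratios of exponential polynomials.
\newblock arXiv:2402.03090, 2024.

\end{thebibliography}

\end{document}
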